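\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[authoryear,round]{natbib}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Qhat}{{\widehat{Q}}}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\1}{\mathbf{1}}

\title{Optimal Estimation of a Two-Sequence Quadratic Functional:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai and Tan determined the minimax rates for estimating $Q(\mu,\theta)=\frac1n\sum_{i=1}^n\mu_i^2\theta_i^2$ from Gaussian observations of two sparse vectors. We give a short, self-contained proof of their result, for the same estimators and thresholds and over the whole range of parameters. One comparison with an oracle gives both upper bounds, and one product prior gives all the lower bounds. The same two lemmas also yield the detection theorem for simultaneous signals and a single formula for the rates under different signal strengths.
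\end{abstract}

\section{Introduction}

Quadratic functionals are a basic example of a minimax rate that changes its form as the parameter space grows. This was found by \citet{BR} for densities and by \citet{DN} for Gaussian sequences. For a sparse mean vector, \citet{CL} showed that optimal estimators may have to threshold, and \citet{CCT} obtained the non-asymptotic rates.

Prompted by questions in genomics, \citet{CT15,CT17} took up the corresponding problem for two sequences. One observes
\begin{equation}\label{model}
X_i=\mu_i+\sigma z_i',\qquad Y_i=\theta_i+\sigma z_i,\qquad i=1,\dots,n,
\end{equation}
where $\sigma$ is known and the $2n$ noise variables are independent standard normals. The target is
\[
Q(\mu,\theta)=\frac1n\sum_{i=1}^n\mu_i^2\theta_i^2 .
\]
Their main result, Theorems 1--4 of \citet{CT15}, gives the minimax rate under constraints on the sparsity, the overlap and the size of the two vectors, together with estimators that attain it. Their upper bounds rest on six lemmas about thresholded Gaussian variables. Their lower bounds are proved in five cases, four of which use a comparison of hypergeometric and binomial laws taken from \citet{Aldous}. We know of no other proof.

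We replace these arguments by two short lemmas. For the upper bounds, we observe that both estimators have summands of the form $f(X_i)f(Y_i)-g(X_i)g(Y_i)$ plus a constant, where $f(x)-(x^2-1)$ and $g(x)$ are \emph{bounded}. Boundedness suffices at every nonzero mean, so a Gaussian tail has to be estimated only at mean zero. For the lower bounds, we perturb one random coordinate in each of several disjoint blocks. The likelihood ratio is then a product of sample means, and its second moment can be read off.

The estimators, the rates and the three base configurations in the lower bound are due to Cai and Tan. Our tools also have precedents for one sequence. \citet{CCT} treat a thresholded estimator on the support as a quadratic statistic plus a bounded remainder. One spike per block is the independent blocks prior of \citet{Johnstone}. Random signs and the second moment method are standard \citep{Baraud,IS}, and the Cauchy--Schwarz step that ends Lemma~\ref{lower} is the one behind the constrained risk inequality of \citet{BL}. Our contribution is the common form of the two estimators and the resulting reduction of the whole theorem to two computations. No result from the works cited is assumed.

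Section~\ref{est} states the estimation theorems, numbered as in \citet{CT15}, and Section~\ref{det} states the detection theorem. Section~\ref{disc} compares the two proofs. Section~\ref{proofs} proves the main result. Appendix~\ref{app}, which is not needed for the main result, treats different signal strengths and detection.

\section{Optimal Estimation of $Q(\mu,\theta)$}\label{est}

Let $\|\theta\|_0$ count the nonzero entries of $\theta$, and let $\mu\star\theta=(\mu_i\theta_i)_{i\le n}$. Fix $0<\epsilon\le\beta<\half$ and $b\in\R$. The parameter space is
\[
\Omega=\Omega(\beta,\epsilon,b)=\big\{(\mu,\theta):\ \|\mu\|_0,\|\theta\|_0\le n^\beta,\ \ \|\mu\star\theta\|_0\le n^\epsilon,\ \ \|\mu\|_\infty,\|\theta\|_\infty\le n^b\big\}.
\]
The maximum risk of an estimator and the minimax risk are
\[
R(\Qhat)=\sup_{(\mu,\theta)\in\Omega}E_{(\mu,\theta)}\big(\Qhat-Q(\mu,\theta)\big)^2,\qquad R^*=\inf_{\Qhat}R(\Qhat).
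\]
We write $\lesssim$ for an inequality that holds for large $n$ up to a factor depending only on $\sigma$ and the fixed exponents, and $\asymp$ when it holds in both directions. The symbols $\wedge$ and $\vee$ denote minimum and maximum, and $Z\sim N(0,1)$. Throughout,
\[
k=\lfloor n^\beta\rfloor,\qquad q=\lfloor n^\epsilon\rfloor,\qquad s=n^b/\sigma .
\]
Since $0\le Q\le n^{\epsilon+4b-1}$ on $\Omega$, the estimator $\Qhat_0=0$ satisfies
\begin{equation}\label{zero}
R(\Qhat_0)\le n^{2\epsilon+8b-2}.
\end{equation}

\subsection{Estimation in the Sparse Regime}

The sparse regime is $\epsilon<\frac\beta2$. Here Cai and Tan threshold each sequence separately:
\[
\Qhat_2=\frac1n\sum_{i=1}^n\big[(X_i^2-\sigma^2\tau)_+-\theta_0\big]\big[(Y_i^2-\sigma^2\tau)_+-\theta_0\big],\qquad \theta_0=\sigma^2E(Z^2-\tau)_+ .
\]

\begin{Theorem}[Sparse Regime: Upper Bound]\label{T1}
If $b>0$ and $\tau=\log n$, then
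\[
R(\Qhat_2)\lesssim n^{2\epsilon+4b-2}(\log n)^2+n^{\epsilon+6b-2}.
\]
\end{Theorem}

\begin{Theorem}[Sparse Regime: Lower Bound]\label{T2}
If $\epsilon<\frac\beta2$, then $R^*\gtrsim\gamma_n$, where
\[
\gamma_n=\begin{cases}
n^{2\epsilon+8b-2}, & b\le0,\\
n^{2\epsilon+4b-2}(\log n)^2, & 0<b\le\frac\epsilon2,\\
n^{\epsilon+6b-2}, & b>\frac\epsilon2 .
\end{cases}
\]
\end{Theorem}

\subsection{Estimation in the Dense Regime}

The dense regime is $\epsilon\ge\frac\beta2$. Here they keep a coordinate as soon as one of its two observations is large:
\[
\Qhat_4=\frac1n\sum_{i=1}^n\big[(X_i^2-\sigma^2)(Y_i^2-\sigma^2)\1(X_i^2\vee Y_i^2>\sigma^2\tau)-\eta\big].
\]
The constant $\eta$ is chosen so that a summand has mean zero when $\mu_i=\theta_i=0$.

\begin{Theorem}[Dense Regime: Upper Bound]\label{T3}
If $b>0$ and $\tau=4\log n$, then
\[
R(\Qhat_4)\lesssim n^{2\epsilon-2}(\log n)^4+n^{\beta+4b-2}+n^{\epsilon+6b-2}.
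\]
\end{Theorem}

\begin{Theorem}[Dense Regime: Lower Bound]\label{T4}
If $\epsilon\ge\frac\beta2$, then $R^*\gtrsim\gamma_n$, where for $\epsilon\le\frac{3\beta}4$ and for $\epsilon>\frac{3\beta}4$, respectively,
\[
\gamma_n=\begin{cases}
n^{2\epsilon+8b-2}, & b\le0,\\
n^{2\epsilon-2}(\log n)^4, & 0<b\le\frac{2\epsilon-\beta}4,\\
n^{\beta+4b-2}, & \frac{2\epsilon-\beta}4<b\le\frac{\beta-\epsilon}2,\\
n^{\epsilon+6b-2}, & b>\frac{\beta-\epsilon}2,
\end{cases}
\qquad
\gamma_n=\begin{cases}
n^{2\epsilon+8b-2}, & b\le0,\\
n^{2\epsilon-2}(\log n)^4, & 0<b\le\frac\epsilon6,\\
n^{\epsilon+6b-2}, & b>\frac\epsilon6 .
\end{cases}
\]
\end{Theorem}

\subsection{Phase Transitions in the Minimax Rates}

The ten cases above can be handled together. Put $\ell_N=\log(1+\sqrt N/q)$. Then
\begin{equation}\label{ell}
\ell_n\asymp\log n,\qquad
\ell_k\asymp\begin{cases}\log n&\text{in the sparse regime},\\ \sqrt k/q&\text{in the dense regime},\end{cases}
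\end{equation}
and in every regime
\begin{equation}\label{rate}
n\sqrt{\gamma_n}\asymp\begin{cases}qs^4,& b\le0,\\ q\ell_n^2+qs^2\ell_k+\sqrt q\,s^3,& b>0.\end{cases}
\end{equation}
To check the second line, square the three terms and compare the exponents of $n$, with the logarithms breaking ties. In the sparse regime the first term is negligible, and the other exponents, $2\epsilon+4b$ and $\epsilon+6b$, cross at $b=\frac\epsilon2$. In the dense regime the exponents are $2\epsilon$, $\beta+4b$ and $\epsilon+6b$. The middle one is largest when $\frac{2\epsilon-\beta}4\le b\le\frac{\beta-\epsilon}2$. This interval is empty exactly when $\epsilon>\frac{3\beta}4$, and the outer two cross at $b=\frac\epsilon6$.

Thus \eqref{zero} and Theorems~\ref{T1}--\ref{T4} give $R^*\asymp\gamma_n$. For $b\le0$ the rate is attained by $\Qhat_0$. For $b>0$ it is attained by $\Qhat^*$, by which we mean $\Qhat_2$ in the sparse regime and $\Qhat_4$ in the dense regime, with the thresholds above.

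\section{Detection}\label{det}

Suppose now that $\mu\in\{0,\pm n^a\}^n$ and $\theta\in\{0,\pm n^b\}^n$, where $a,b\in\R$, and that each vector has at most $k$ nonzero entries. The problem is to test
\[
H_0:\|\mu\star\theta\|_0=0\qquad\text{against}\qquad H_1:\|\mu\star\theta\|_0=q .
\]
The total error of a test is its largest type I error plus its largest type II error. Call the pair $(a,b)$ \emph{strong} if
\[
a\vee b>0\qquad\text{and}\qquad a\wedge b>0\wedge\tfrac{\beta-2\epsilon}4 .
\]
In the sparse regime this just says $a\wedge b>0$. The following is Theorem 5 of \citet{CT15}.

\begin{Theorem}\label{T5}
If $(a,b)$ is strong, the total error of the test $\1(\Qhat^*\ge\half n^{\epsilon+2a+2b-1})$ tends to $0$. The infimum of the total error over all tests tends to $1$ in each of the following cases:
\[
\text{(i) } a\vee b\le0;\qquad
\text{(ii) } \epsilon<\tfrac\beta2,\ a\wedge b\le0;\qquad
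\text{(iii) } \epsilon\ge\tfrac\beta2,\ a\wedge b<\tfrac{\beta-2\epsilon}4 .
\]
\end{Theorem}

\section{Discussion}\label{disc}

Much of the work in the original upper bounds goes into following the moments of a thresholded square as functions of the mean. This produces bias bounds such as $\min\{\theta_i^2,3\sigma^2\tau\}$. It takes a lemma of \citet{CL}, closed forms for truncated Gaussian moments, and a study of the signs of their derivatives. Such bounds are finer than ours at small means, but Theorems~\ref{T1} and~\ref{T3} do not need the gain. At most $q$ coordinates carry two signals, and the rate allows the worst bias at each of them. At every other coordinate one observation is pure noise, so independence makes the bias zero or negligible.

In the original lower bounds the perturbed set is uniform among all sets of size $q$. This makes the coordinates dependent, and the comparison with a binomial law removes the dependence afterwards. With blocks, the number of perturbed coordinates is still exactly $q$, but the likelihood ratio factors from the start. One amplitude, determined by $\ell_k$, then serves in both regimes. The three terms in \eqref{rate} come from hiding the perturbations among $n$ coordinates with no signal, $k$ coordinates with one signal, or $q$ coordinates with two.

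\section{Proofs of Theorems \ref{T1}--\ref{T4}}\label{proofs}

Dividing the data and the means by $\sigma$ divides $Q$ and the estimators by $\sigma^4$. We may therefore take the noise level to be $1$, with means bounded by $s$. For a random variable $W$ write $\|W\|=(EW^2)^{1/2}$. Independent variables satisfy $\|W_1W_2\|=\|W_1\|\,\|W_2\|$ and
\begin{equation}\label{sum}
\Big\|\sum_iW_i\Big\|\le\sum_i|EW_i|+\Big(\sum_i\Var\,W_i\Big)^{1/2}.
\end{equation}

\subsection{Proofs of Upper Bounds}

Let $h(x)=x^2-1$, so that $Eh(t+Z)=t^2$ and $\|h(t+Z)\|^2=t^4+4t^2+2$. An oracle who knows the set $J=\{i:\mu_i\theta_i\ne0\}$ can estimate $nQ$ without bias by $S=\sum_{i\in J}h(X_i)h(Y_i)$. For $s\ge1$,
\begin{equation}\label{oracle}
\|S-nQ\|^2=\sum_{i\in J}\big[(\mu_i^4+4\mu_i^2+2)(\theta_i^4+4\theta_i^2+2)-\mu_i^4\theta_i^4\big]\le48qs^6 .
\end{equation}
The first lemma compares both estimators with $S$.

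\begin{Lemma}\label{upper}
Let $f,g:\R\to\R$ be measurable, with $Ef(Z)=0$, $|f-h|\le A$ and $|g|\le B$. Put
\[
g_0=Eg(Z),\qquad \nu=\|f(Z)\|+\|g(Z)\|,\qquad \delta=\|f(Z)-g(Z)\|,\qquad M=s^2+2+A+B,
\]
and $T_i=f(X_i)f(Y_i)-g(X_i)g(Y_i)+g_0^2$. For every $(\mu,\theta)\in\Omega$,
\[
\Big\|\sum_{i=1}^nT_i-S\Big\|\le\big(2qAM+G\big)+\big(4kB\delta+\sqrt{2k}\,M\nu\big)+\sqrt n\,\nu\delta,
\]
where $G=\big\|\sum_{i\in J}\big(g(X_i)g(Y_i)-g_0^2\big)\big\|\le2qB^2$.
\end{Lemma}

\begin{proof}
Each of $f,g,h$, evaluated at any $X_i$ or $Y_i$, has norm at most $M$. Also $|g_0|\le B$, and $|g_0|=|E(g-f)(Z)|\le\delta$. We split the coordinates into three groups, one for each term of the bound.

\emph{Two nonzero means} (at most $q$ coordinates). The identity
\[
f(x)f(y)-h(x)h(y)=(f-h)(x)\,f(y)+h(x)\,(f-h)(y)
\]
and the triangle inequality give $\|\sum_{i\in J}T_i-S\|\le2qAM+G$.

\emph{One nonzero mean} (at most $2k$ coordinates). Say $\theta_i=0$. Then $|ET_i|=|g_0|\,|g_0-Eg(X_i)|\le2B\delta$, and the standard deviation of $T_i$ is at most $\|T_i-g_0^2\|\le M\nu$. By \eqref{sum}, this group contributes at most $4kB\delta+\sqrt{2k}\,M\nu$.

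\emph{No nonzero mean} (at most $n$ coordinates). Here $ET_i=0$. The identity above, with $g$ in place of $h$, gives $\|T_i-g_0^2\|\le\nu\delta$. By \eqref{sum}, this group contributes at most $\sqrt n\,\nu\delta$.
\end{proof}

In both applications $A,B\lesssim\log n\lesssim s^2$, so $M\lesssim s^2$. We also use $k\le\sqrt n$ and the standard bound $P(Z^2>t)\le e^{-t/2}$.

\begin{proof}[Proof of Theorem~\ref{T1}]
Take $f(x)=(x^2-\tau)_+-E(Z^2-\tau)_+$ and $g=0$, so that $\sum_iT_i=n\Qhat_2$. Since $f(x)-h(x)=E(Z^2\wedge\tau)-(x^2\wedge\tau)$, we can take $A=\tau$ and $B=0$. Moreover,
\[
\nu^2=\delta^2\le E\big[(Z^2-\tau)_+^2\big]=\int_0^\infty2t\,P(Z^2>\tau+t)\,dt\le8e^{-\tau/2}=8n^{-1/2}.
\]
Lemma~\ref{upper} gives
\begin{equation}\label{up2}
\|n\Qhat_2-S\|\lesssim qs^2\log n+\sqrt k\,n^{-1/4}s^2+1\lesssim qs^2\log n .
\end{equation}
Together with \eqref{oracle}, this yields $n^2R(\Qhat_2)\lesssim q^2s^4(\log n)^2+qs^6$.
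\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Take $f=h$ and $g(x)=h(x)\1(x^2\le\tau)$. Then
\[
h(x)h(y)\1(x^2\vee y^2>\tau)=f(x)f(y)-g(x)g(y),
\]
so $\eta=-g_0^2$ and $\sum_iT_i=n\Qhat_4$. We can take $A=0$ and $B=\tau$, and we have $\nu\le2\sqrt2$. By Cauchy--Schwarz,
\[
\delta^2=E\big[h(Z)^2\1(Z^2>\tau)\big]\le\|h(Z)^2\|\,e^{-\tau/4}\lesssim n^{-1}.
\]
Lemma~\ref{upper} gives $G\lesssim q(\log n)^2$ and
\begin{equation}\label{up4}
\|n\Qhat_4-S\|\lesssim G+kn^{-1/2}\log n+\sqrt k\,s^2+1\lesssim G+\sqrt k\,s^2 .
\end{equation}
Together with \eqref{oracle}, this yields $n^2R(\Qhat_4)\lesssim q^2(\log n)^4+ks^4+qs^6$.
\end{proof}

\subsection{Proofs of Lower Bounds}

Fix an integer $N$ with $q\le N\le n$, a point $u\in\R^2$, and a random vector $V\in\R^2$ with finitely many values. The \emph{base} parameter has $(\mu_i,\theta_i)=u$ for $i\le N$ and $(\mu_i,\theta_i)=(0,0)$ for $i>N$. Fix $q$ disjoint blocks of size $m=\lfloor N/q\rfloor\ge N/(2q)$ in $\{1,\dots,N\}$. The random \emph{perturbed} parameter is obtained as follows: independently in each block, pick one index uniformly and add an independent copy of $V$ to its pair of means.

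Let $P_0$ and $P_1$ be the laws of the data under the base and the perturbed parameter, so that $P_1$ is a mixture. Write $E_0,E_1$ for their expectations and $L=dP_1/dP_0$.

\begin{Lemma}\label{lower}
Let $\chi=Ee^{\langle V,V'\rangle}-1$, where $V'$ is an independent copy of $V$. Then
\[
E_0L^2=(1+\chi/m)^q .
\]
Suppose that $E_0L^2\le4$, that the base and all perturbed parameters lie in $\Omega$, and that the perturbation always changes $nQ$ by the same number $\Delta$. Then $n\sqrt{R^*}\ge|\Delta|/3$.
\end{Lemma}

\begin{proof}
Under $P_0$ the vectors $\xi_i=(X_i,Y_i)-u$, $i\le N$, are independent standard normal. Adding $V$ at index $i$ has likelihood ratio $L_i=E_V\exp(\langle V,\xi_i\rangle-|V|^2/2)$. The $L_i$ are independent, with mean $1$ and variance $\chi$. Their average over a block therefore has second moment $1+\chi/m$, and $L$ is the product of the $q$ block averages.

Given an estimator $\Qhat$, let $W$ be $n\Qhat$ minus the base value of $nQ$. By Cauchy--Schwarz,
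\[
|\Delta|\le E_1|W-\Delta|+E_0(|W|L)\le\big(1+\sqrt{E_0L^2}\,\big)\,n\sqrt{R(\Qhat)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T2} and~\ref{T4}]
We make three choices, in which $\pm$ is a fair random sign and $\rho>0$:
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
N&u&V&\rho^2&|\Delta|\\ \hline
n&(0,0)&\pm(\rho,\rho)&s^2\wedge\half\ell_n&q\rho^4\\
k&(s,0)&\pm(0,\rho)&s^2\wedge\ell_k&qs^2\rho^2\\
q&(s,s)&(0,-\rho)&s^2\wedge q^{-1}&qs^2\rho(2s-\rho)\ge qs^3\rho
\end{array}
\end{equation}
In each row all means are bounded by $s$, each vector has at most $k$ nonzero entries, and the two supports share at most $q$ indices. So all parameters lie in $\Omega$. In the first two rows $|V|^2\le\ell_N$, whence
\[
\chi=\cosh(|V|^2)-1=\tfrac12e^{-|V|^2}\big(e^{|V|^2}-1\big)^2\le\frac N{2q^2}\le\frac mq
\]
and $E_0L^2\le e$. In the third row $m=1$ and $E_0L^2=e^{q\rho^2}\le e$. Lemma~\ref{lower} therefore applies to every row.

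If $b\le0$, then $\rho=s$ in the first row for large $n$, and $n\sqrt{R^*}\gtrsim qs^4$. If $b>0$, then for large $n$ each minimum in \eqref{table} equals its second entry, and $n\sqrt{R^*}\gtrsim q\ell_n^2+qs^2\ell_k+\sqrt q\,s^3$. By \eqref{rate}, $R^*\gtrsim\gamma_n$ in both cases.
\end{proof}

\begin{Remark}{\rm
The upper bounds used $b>0$ only through $s^2\gtrsim\log n$. They therefore also cover the signal bound $\sigma\sqrt{d\log n}$, with $d>0$ fixed, which Cai and Tan consider as well. There they give the rate $n^{2\epsilon-2}(\log n)^4$ for $\Qhat^*$, and the first row of \eqref{table} matches it.
}\end{Remark}

\appendix
\section{Additional Results and Proofs}\label{app}

\subsection{Estimation with Different Signal Strengths}

Replace the constraint $\|\mu\|_\infty\le n^b$ in $\Omega$ by $\|\mu\|_\infty\le n^a$. By symmetry assume $a\ge b$, and put $r=n^a/\sigma$. \citet{CT15} name the optimal estimators for this space in their Theorems 6 and 7, and list the rates in three tables. The rates can be written as one formula.

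\begin{Theorem}\label{T6}
On this space $n\sqrt{R^*}\asymp\Gamma$, where
\[
\Gamma=q(r^2\wedge\ell_n)(s^2\wedge\ell_n)+qr^2(s^2\wedge\ell_k)+qr^2s\,(s\wedge q^{-1/2}).
\]
The rate is attained by $\Qhat^*$ if $(a,b)$ is strong, and by $\Qhat_0$ otherwise.
\end{Theorem}

\begin{proof}
We again normalize the noise level to $1$. In \eqref{table}, take $V=\pm\big(r\wedge\sqrt{\ell_n/2},\,s\wedge\sqrt{\ell_n/2}\big)$ in the first row, and change the first coordinate of $u$ to $r$ in the other two. We still have $E_0L^2\le e$, and the three rows give the three terms of $\Gamma$ as lower bounds.

If $(a,b)$ is not strong, then $a\le0$ or, by \eqref{ell}, $s^2\lesssim\ell_k$. Either way $nQ\le qr^2s^2\lesssim\Gamma$, so $\Qhat_0$ attains the rate.

Now let $(a,b)$ be strong. Then $a>0$ and $s^2/\ell_k\to\infty$. Since $q\ell_k\gtrsim\sqrt q$, also $qs^2\to\infty$. Hence
\begin{equation}\label{strong}
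\Gamma\asymp q(s^2\wedge\log n)\log n+qr^2\ell_k+\sqrt q\,r^2s=o(qr^2s^2).
\end{equation}
The identity in \eqref{oracle} gives $\|S-nQ\|\lesssim\sqrt q\,r^2(1\vee s)\lesssim\Gamma$. All means are bounded by $r$, so \eqref{up2} and \eqref{up4} hold with $r$ in place of $s$. By \eqref{ell}, it only remains to show that $G\lesssim\Gamma$ for $\Qhat_4$ in the dense regime.

For $b>0$ the bound $G\lesssim q(\log n)^2$ suffices. For $b\le0$, let $|t|\le s$, and let $\Lambda$ be the likelihood ratio of $\half N(t,1)+\half N(-t,1)$ to $N(0,1)$. As in Lemma~\ref{lower}, $\Lambda(Z)$ has mean $1$ and variance $\cosh(t^2)-1\lesssim s^4$. Since $g$ is even and $\|g(Z)\|\le\sqrt2$,
\[
|Eg(t+Z)-g_0|=\big|E[g(Z)(\Lambda(Z)-1)]\big|\lesssim s^2 .
\]
Each summand in $G$ thus has mean $O(B(s^2+\delta))$ and variance at most $B^4$. Using \eqref{sum} and $q\delta\lesssim1$, we get $G\lesssim qs^2\log n+\sqrt q\,(\log n)^2\lesssim\Gamma$.
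\end{proof}

\subsection{Proof of Theorem~\ref{T5}}

Assume $a\ge b$ and keep the same normalization. Then $nQ=0$ under $H_0$ and $nQ=qr^2s^2$ under $H_1$, while the test compares $n\Qhat^*$ with $(\half+o(1))qr^2s^2$. If $(a,b)$ is strong, Theorem~\ref{T6} and \eqref{strong} give $\|n\Qhat^*-nQ\|=o(qr^2s^2)$ uniformly over both hypotheses. By Chebyshev's inequality the total error tends to $0$.

For the converse, use Lemma~\ref{lower} with $(N,u,V)=(n,(0,0),\pm(r,s))$ in case (i), and with $(N,u,V)=(k,(r,0),\pm(0,s))$ in cases (ii) and (iii). The base parameter satisfies $H_0$, and every perturbed parameter satisfies $H_1$. In each case $|V|$ is bounded, so
\[
q\chi/m\lesssim q^2|V|^4/N\longrightarrow0,
\]
and $E_0L^2\to1$. Every test has total error at least $1-\half E_0|L-1|\ge1-\half(E_0L^2-1)^{1/2}$, which tends to $1$. A constant test has total error $1$, so the infimum tends to $1$. \qed

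\end{document}
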